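\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Decoupling for the parabola without pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guth, Maldague and Wang that the
$(\ell^2,L^6)$ decoupling constant of the parabola is at most a power of
$\log R$. The pruning of wave packets is replaced by Jensen's inequality for
one concave function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $R\ge2$, and tile the $R^{-1}$-neighborhood of
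$\mathbb{P}^1=\{(\xi,\xi^2):|\xi|\le1\}$ by boxes $\theta$ of dimensions about
$R^{-1/2}\times R^{-1}$. For a Schwartz function $f$ with Fourier support in
this neighborhood, put $\widehat{f_\theta}=\chi_\theta\widehat f$. The decoupling
constant $D_p(R)$ is the least number for which every such $f$ obeys
\[
\|f\|_p\le D_p(R)\Big(\sum_\theta\|f_\theta\|_p^2\Big)^{1/2}.
\]
All norms are over $\R^2$, and $X\lesssim Y$ means $X\le CY$ with $C$ absolute.

Bourgain and Demeter \cite{BD} proved that $D_6(R)\le C_\epsilon R^\epsilon$, and
Li \cite{Li} lowered this to $\exp(O(\log R/\log\log R))$. An example of Bourgain
\cite{B} shows that $D_6(R)\gtrsim(\log R)^{1/6}$. Guth, Maldague and Wang
\cite{GMW} showed that a power of $\log R$ is also an upper bound. We give a new
proof of their result.

\begin{theorem}\label{decoupling}
$D_6(R)\lesssim(\log R)^{17/6}$.
\end{theorem}

As in \cite{GMW}, this is deduced from the following main estimate.

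\begin{theorem}\label{Main}
For every $R\ge2$ and every $f$ as above,
\[
\|f\|_6^6\lesssim(\log R)^{12}\Big(\sum_\theta\|f_\theta\|_\infty^2\Big)^2
\sum_\theta\|f_\theta\|_2^2 .
\]
\end{theorem}

In \cite{GMW} the exponents are not specified, and the left side of
Theorem~\ref{Main} is taken over a square of side $R$.

The high/low argument of \cite{GMW} has been refined several times. Guo, Li and
Yung \cite{GLY} moved it to $\mathbb{Q}_p$, and Johnsrude \cite{J} obtained
logarithmic bounds for small caps. Recently Deng, Fan, Guo, Guo and Luo
\cite{DFGGL} and Li and Yung \cite{LY} used $p$-adic versions to prove the sharp
discrete restriction estimate. The $p$-adic arguments rely on exact localization
in both space and frequency, and do not give the theorems above. Over $\R$, Du
\cite{Du} proved a weak type form of Theorem~\ref{Main} with no loss, and deduced
that $D_6(R)\lesssim\log R$ and that $D_p(R)$ is bounded for $2\le p<6$. Du's
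exponents are better than ours. The contribution of this paper is the simplicity
of the proof.

All of these proofs of logarithmic bounds \emph{prune}: at each scale they delete
some wave packets, and pass the modified function to the next scale. Over $\R$
this is the main source of difficulty, because pruning damages the Fourier
support and the damage must be controlled through all the scales. For this
purpose \cite{GMW} uses Gaussian partitions of unity and approximate Fourier
supports, while \cite{Du} uses a continuous wave packet transform and inductive
bounds for four derivatives of the pruned functions.

We do not prune. We replace the square function $\sum_\tau|f_\tau|^2$ by
\[
\sum_\tau\Big(\sqrt{1+|f_\tau|^2}-1\Big).
\]
Its low frequency part is controlled by Jensen's inequality, and its high
frequency part by the chain rule and Plancherel's theorem. There are no wave
packets and no error terms, and nothing is assumed beyond basic Fourier analysis.

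The rest of the argument is borrowed. The overall plan, including the use of
well-spaced frequencies and the height that separates tall pieces from short
ones, is that of \cite{GMW}; see \cite{GSW} for an earlier high/low argument.
Adding up the high parts over all scales, and stopping at a fixed level, is an
idea of \cite{LY,DFGGL}. We also use the broad/narrow method of Bourgain and Guth
\cite{BG} and the $L^4$ argument of Fefferman and C\'ordoba \cite{F,C}. The proof
of our high lemma is that of the $L^2$ velocity averaging lemma of Golse, Lions,
Perthame and Sentis \cite{GLPS}, applied to a nonlinear function of the density
in the manner of DiPerna and Lions \cite{DL}. Derivatives also stand in for
Fourier support in \cite{Du}.

\section{Intuitive outline of the argument}

This section is only motivation, and the proofs do not depend on it. We ignore
powers of $\log R$.

Let $r=\sum_\theta\|f_\theta\|_\infty^2$ and $U=\{|f|>\alpha\}$. We want
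$\alpha^6|U|\lesssim r^2\|f\|_2^2$. After multiplying $f$ and $\alpha$ by a common
factor, we may suppose that $\alpha=Ar$ for a large constant $A$. The goal becomes
\begin{equation}\label{goal}
|U|\lesssim r^{-4}\|f\|_2^2 ,
\end{equation}
which follows from Chebyshev's inequality if $r\le 1$. So let $r>1$.

Let $\tau$ run over arcs of length $2^{-k}$. The high frequency part of
$\sum_\tau|f_\tau|^2$ has squared $L^2$ norm at most about $\sum_\tau\|f_\tau\|_4^4$.
To bound this by $\|f\|_2^2$ one wants $|f_\tau|\lesssim1$, and this is what
pruning arranges. Instead, we keep the tall pieces but count them to the first
power:
\[
g_k=\sum_\tau\min(|f_\tau|^2,|f_\tau|).
\]
This function has three useful features.

\smallskip\noindent\textbf{Low part.}
The function $\min(s,\sqrt s)$ is concave and subadditive. By local orthogonality,
the average of $g_k$ over a square of side somewhat larger than $2^k$ is
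therefore at most $g_{k+1}$.

\smallskip\noindent\textbf{High part.}
Each summand is a Lipschitz function of $|f_\tau|$, so it still varies slowly in
the direction normal to $\tau$. This makes the high parts of the summands almost
orthogonal, and their sum has $L^2$ norm $\lesssim\|f\|_2$. Since $g_k\le r$ at
the finest scale, we get $|\{g_k>2r\}|\lesssim r^{-2}\|f\|_2^2$ at every scale.

\smallskip\noindent\textbf{Control of $f$.}
Each point of $U$ lies in a square of side $2^k$, for some $k$, on which
$2r<g_k\lesssim r$. There the tall pieces add up to $O(r)$, which is much less than
$\alpha$, and the short pieces have $\sum|f_\tau|^2\lesssim r$. In the broad case,
the $L^4$ estimate for the short pieces shows that $U$ fills at most a fraction
$r^2/\alpha^4\sim r^{-2}$ of the square. This gives \eqref{goal}.

\subsection{Two technical points}
The bound for the low part is used about $\log R$ times, so it should hold with
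constant $1$. To achieve this we work with frequencies in a Cantor set with small
gaps, where local orthogonality is an identity, and afterwards average over
translates of the set.

Each use of that bound also introduces one more convolution. We avoid following
these convolutions by proving both lemmas for an arbitrary averaging kernel.

\section{Proof of Theorem \ref{Main} -- the broad part of a well-spaced function}
\label{special}

\subsection{Statement of Proposition \ref{broad}}
Points of the plane are written $(x,t)$, frequencies are written $(\xi,\eta)$, and
$e(s)=e^{2\pi is}$. For a compact interval $I$, let
\[
\Gamma(I)=\{(\xi,\eta):\xi\in I,\ |\eta-\xi^2|\le|I|^2\}.
\]
Note that $I\subset J$ implies $\Gamma(I)\subset\Gamma(J)$.

Fix an integer $n\ge2$, which will eventually be comparable to $\log R$. The two
\emph{children} $\tau',\tau''$ of a compact interval $\tau$ are the intervals left
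after removing its open middle part of length $|\tau|/n$. Starting from $I$, let
$\cT_k$ be the set of the $2^k$ descendants of generation $k$. They have length
\[
\ell_k=2^{-k}(1-1/n)^k|I|,\qquad\text{so that}\qquad
\ell_{k+1}\le\ell_k\le4\ell_{k+1}.
\]

\begin{definition}
Let $1\le m\le n$. A function $f$ is \emph{well-spaced} over $I$, with depth $m$, if
$f=\sum_{\gamma\in\cT_m}f_\gamma$, where $f_\gamma\in L^2$ has Fourier support in
$\Gamma(\gamma)$. In this case we write
\[
r=\sum_{\gamma\in\cT_m}\|f_\gamma\|_\infty^2,\qquad
f_\tau=\sum_{\gamma\subset\tau}f_\gamma,\qquad
B_\tau=\min(|f_{\tau'}|,|f_{\tau''}|)
\]
for $\tau\in\cT_k$, where $k\le m$ for $f_\tau$ and $k<m$ for $B_\tau$.
\end{definition}

The function $f_\tau$ has Fourier support in $\Gamma(\tau)$. In particular it is
smooth, all its derivatives lie in $L^2\cap L^\infty$, and
\begin{equation}\label{orth}
\sum_{\tau\in\cT_k}\|f_\tau\|_2^2=\|f\|_2^2 .
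\end{equation}

\begin{prop}\label{broad}
If $f$ is well-spaced over $I$, then $\|B_I\|_6^6\lesssim n^6r^2\|f\|_2^2$.
\end{prop}

For $b>0$, the affine map
\begin{equation}\label{rescale}
(\xi,\eta)\mapsto\big(b^{-1}(\xi-a),\ b^{-2}(\eta-2a\xi+a^2)\big)
\end{equation}
takes $\Gamma(J)$ to $\Gamma(b^{-1}(J-a))$ for every $J$. In physical space it
amounts to a modulation and a linear change of variables, which multiply both
sides of the proposition by the same Jacobian. So for the rest of
\S\ref{special} we assume $I=[0,1]$. We write $c_\tau$ for the center of $\tau$. For
$\tau\in\cT_k$, the set $\Gamma(\tau)$ then lies within distance $3\ell_k$ of
$(c_\tau,c_\tau^2)$.

\subsection{Auxiliary functions}
For $s\ge0$ let
\[
\phi(s)=\sqrt{1+s}-1=\frac{s}{1+\sqrt{1+s}} .
\]
This function is increasing and concave, and $\phi(0)=0$. Hence
$\phi(s+s')\le\phi(s)+\phi(s')$, and $\phi(Cs)\le C\phi(s)$ for $C\ge1$. Also
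\begin{equation}\label{phi}
\tfrac13\min(s,\sqrt s)\le\phi(s)\le\min(s,\sqrt s).
\end{equation}

\begin{definition}
A \emph{weight} is a function $w\ge0$ on $\R^2$ with $\int w=1$. For a weight $w$
and $0\le k\le m$, set
\[
g_k^w=\sum_{\tau\in\cT_k}\phi\big(w*|f_\tau|^2\big).
\]
Let $P_k$ be the Fourier multiplier with symbol $(1-n|\xi|/\ell_k)_+$.
\end{definition}

The operator $P_k$ is convolution in $x$ with a Fej\'er kernel, which is
nonnegative and has integral $1$. In particular, it takes weights to weights.

\subsection{High/low lemmas}
In the next two lemmas, $w$ is any weight and $0\le k<m$.

\begin{lemma}[Low lemma]\label{low}
$P_kg_k^w\le g_{k+1}^{P_kw}$.
\end{lemma}

\begin{proof}
Let $\tau\in\cT_k$. The product $f_{\tau'}\overline{f_{\tau''}}$ has Fourier support
in $\{|\xi|\ge\ell_k/n\}$, so $P_k$ annihilates it. Thus
$P_k|f_\tau|^2=P_k|f_{\tau'}|^2+P_k|f_{\tau''}|^2$. By Jensen's inequality and then
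subadditivity,
\begin{align*}
P_k\big[\phi(w*|f_\tau|^2)\big]&\le\phi\big(w*P_k|f_\tau|^2\big)\\
&\le\phi\big((P_kw)*|f_{\tau'}|^2\big)+\phi\big((P_kw)*|f_{\tau''}|^2\big).
\end{align*}
Now sum over $\tau$.
\end{proof}

\begin{lemma}[High lemma]\label{high}
$\|g_k^w-P_kg_k^w\|_2^2\lesssim n\|f\|_2^2$, uniformly in $w$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_k$. For $\tau\in\cT_k$ with center $c$, put
\[
u=e(-cx-c^2t)f_\tau,\qquad D=\partial_t-2c\,\partial_x,\qquad v_\tau=\phi(w*|u|^2),
\]
so that $g_k^w=\sum_\tau v_\tau$. On $\Gamma(\tau)$ we have
$|\eta-2c\xi+c^2|\le|\eta-\xi^2|+(\xi-c)^2\le2\ell^2$, and therefore
$\|Du\|_2\lesssim\ell^2\|f_\tau\|_2$. By \eqref{phi}, the chain rule and
Cauchy--Schwarz,
\[
v_\tau^2\le w*|u|^2,\qquad
|Dv_\tau|^2=\frac{|w*\operatorname{Re}(\overline u\,Du)|^2}{1+w*|u|^2}\le w*|Du|^2 .
\]
Integrating these inequalities and using Plancherel's theorem, we get
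\begin{equation}\label{transport}
\int W_\tau|\widehat{v_\tau}|^2\lesssim\|f_\tau\|_2^2,\qquad\text{where}\quad
W_\tau(\xi,\eta)=1+\ell^{-4}(\eta-2c_\tau\xi)^2 .
\end{equation}

Fix $(\xi,\eta)$ with $\xi\ne0$. The centers $c_\tau$ are $\ell$-separated, so the
numbers $\ell^{-2}(\eta-2c_\tau\xi)$ are $2|\xi|/\ell$-separated. It follows that
$\sum_\tau W_\tau^{-1}\lesssim1+\ell/|\xi|$, and by Cauchy--Schwarz
\[
\Big|\sum_\tau\widehat{v_\tau}\Big|^2\lesssim
\Big(1+\frac{\ell}{|\xi|}\Big)\sum_\tau W_\tau|\widehat{v_\tau}|^2 .
\]
The symbol of $1-P_k$ is $\min(1,n|\xi|/\ell)$, and its square times $1+\ell/|\xi|$
is at most $1+n$. The lemma now follows from Plancherel's theorem,
\eqref{transport} and \eqref{orth}.
\end{proof}

\begin{corollary}\label{key}
For every weight $w$ and $0\le k\le m$,
\[
\|(g_k^w-r)_+\|_2^2\lesssim n^3\|f\|_2^2 .
\]
\end{corollary}

\begin{proof}
Let $E_k=\sup_w\|(g_k^w-r)_+\|_2$. Since $\phi(s)\le s$, we have $g_m^w\le r$, so
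$E_m=0$. For $k<m$, Lemma~\ref{low} gives
\[
(g_k^w-r)_+\le(g_{k+1}^{P_kw}-r)_++|g_k^w-P_kg_k^w| .
\]
By Lemma~\ref{high}, $E_k\le E_{k+1}+Cn^{1/2}\|f\|_2$. There are at most $n$ steps.
\end{proof}

\subsection{The sets $\Omega_k$}
We now choose the weights. For $\tau\in\cT_k$ and $z\in\R^2$, let
\[
w_k(z)=\pi^{-1}\ell_k^2(1+\ell_k|z|)^{-3},\qquad a_\tau=w_k*|f_\tau|^2,\qquad
g_k=g_k^{w_k}=\sum_{\tau\in\cT_k}\phi(a_\tau).
\]
We need two elementary facts. The first is that for all $y,z\in\R^2$,
\begin{equation}\label{const}
|f_\tau(y)|^2\lesssim a_\tau(y)\le(1+\ell_k|y-z|)^3a_\tau(z).
\end{equation}
Indeed, $f_\tau$ has Fourier support in a disc of radius $3\ell_k$, so
$f_\tau=K*f_\tau$ for a kernel with $|K|\lesssim w_k$, and Cauchy--Schwarz gives
the left inequality. The right one holds because
$w_k(y-\cdot)\le(1+\ell_k|y-z|)^3w_k(z-\cdot)$. The second fact is that
\begin{equation}\label{step}
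g_k\le32g_{k+1}\qquad(k<m),
\end{equation}
which follows from $w_k\le16w_{k+1}$, from
$|f_\tau|^2\le2|f_{\tau'}|^2+2|f_{\tau''}|^2$, and from the properties of $\phi$.

\begin{definition}
For $1\le k<m$, tile the plane by squares $Q$ of diameter $\ell_k^{-1}$. Let
$\Omega_k$ be the union of those $Q$ that contain a point $z$ with
\begin{equation}\label{stop}
16r<g_k(z)\le512r .
\end{equation}
\end{definition}

\begin{lemma}\label{omega}
There is an absolute constant $A\ge1$ with the following property. If $r\ge1$ and
$U=\{B_I>Ar\}$, then
\begin{enumerate}
\item $U\subset\bigcup_{1\le k<m}\Omega_k$;
\item $|\Omega_k|\lesssim n^3r^{-2}\|f\|_2^2$;
\item $|U\cap\Omega_k|\lesssim nr^{-2}|\Omega_k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implicit constants below do not depend on $A$.

(1) Let $z\in U$. By \eqref{const} and \eqref{phi},
$g_1(z)\gtrsim\phi(A^2r^2)\ge Ar/3$. So $g_1(z)>16r$ if $A$ is large. On the other
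hand, $g_m(z)\le r$. The largest $k$ with $g_k(z)>16r$ therefore has $1\le k<m$,
and it satisfies \eqref{stop} by \eqref{step}.

(2) If $y,z\in Q$, then $g_k(z)\le8g_k(y)$ by \eqref{const}. Hence $g_k>2r$ on
$\Omega_k$. Apply Corollary~\ref{key} and Chebyshev's inequality.

(3) Fix a square $Q$ of $\Omega_k$ and a point $z\in Q$ satisfying \eqref{stop}.
Write $\ell=\ell_k$. Call $\tau\in\cT_k$ \emph{tall} if $a_\tau(z)>1$, and
\emph{short} otherwise. By \eqref{phi},
\[
\sum_{\text{tall}}a_\tau(z)^{1/2}+\sum_{\text{short}}a_\tau(z)\le3g_k(z)\lesssim r .
\]
Together with \eqref{const}, this gives
\begin{align}
\sum_{\text{tall}}|f_\tau(y)|&\lesssim r&&(y\in Q),\label{tall}\\
\sum_{\text{short}}|f_\tau(y)|^2&\lesssim r(1+\ell|y-z|)^3&&(y\in\R^2).\label{short}
\end{align}
Let $F'$ and $F''$ be the sums of the $f_\tau$ over the short $\tau$ in the left
child $I'$ and in the right child $I''$ of $I$. If $A$ is large, \eqref{tall} shows
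that $|F'|>r$ and $|F''|>r$ on $U\cap Q$.

Fix a Schwartz function $\psi$ with Fourier support in the unit disc and with
$|\psi|\ge1$ on the unit disc. Let $\psi_Q(y)=\psi(\ell(y-z))$. For
$\sigma,\tau\in\cT_k$ with $\sigma\subset I'$ and $\tau\subset I''$, the function
$\psi_Qf_\sigma f_\tau$ has Fourier support in the disc of radius $7\ell$ about
$(c_\sigma+c_\tau,c_\sigma^2+c_\tau^2)$. A point of this disc determines both
\[
c_\sigma+c_\tau\qquad\text{and}\qquad
(c_\tau-c_\sigma)^2=2(c_\sigma^2+c_\tau^2)-(c_\sigma+c_\tau)^2
\]
up to $O(\ell)$. Since $c_\tau-c_\sigma\ge1/n$, it determines $c_\tau-c_\sigma$ up
to $O(n\ell)$. This leaves $O(n)$ choices of $\sigma$, and then $O(1)$ choices of
$\tau$. So the discs have overlap $O(n)$. By Plancherel's theorem and
\eqref{short},
\[
r^4|U\cap Q|\le\int|\psi_QF'F''|^2
\lesssim n\int|\psi_Q|^2\Big(\sum_{\text{short}}|f_\tau|^2\Big)^2
\lesssim nr^2|Q| .
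\]
Summing over $Q$ proves (3).
\end{proof}

\subsection{Proof of Proposition \ref{broad}}
By Lemma~\ref{omega}, every well-spaced function with $r\ge1$ satisfies
\[
|\{B_I>Ar\}|\lesssim n^5r^{-4}\|f\|_2^2 .
\]
In the proposition we may assume $r=1$, by homogeneity. For $s\ge1$, apply the
last inequality to $sf$, whose value of $r$ is $s^2$. The result is
\[
|\{B_I>As\}|\lesssim n^5s^{-6}\|f\|_2^2 .
\]
Moreover $\|B_I\|_2\le\|f\|_2$, and $B_I\le\sum_\gamma\|f_\gamma\|_\infty\le2^{n/2}$.
Therefore
\[
\int B_I^6\le A^4\int B_I^2+\sum_{j=0}^n(2^{j+1}A)^6\,|\{B_I>2^jA\}|
\lesssim n^6\|f\|_2^2 ,
\]
as claimed. \qed

\section{Proof of Theorem \ref{Main} -- general functions}

\subsection{From the broad part to the whole function}

\begin{prop}\label{spaced}
If $f$ is well-spaced, then $\|f\|_6^6\lesssim n^{12}r^2\|f\|_2^2$.
\end{prop}

\begin{proof}
We have $|f_\tau|\le\max(|f_{\tau'}|,|f_{\tau''}|)+B_\tau$. Applying this in each
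generation gives
\[
|f|\le\max_{\gamma\in\cT_m}|f_\gamma|+\sum_{k=0}^{m-1}\max_{\tau\in\cT_k}B_\tau .
\]
For $\tau\in\cT_k$, the function $f_\tau$ is well-spaced over $\tau$ with depth
$m-k$, and its value of $r$ is at most that of $f$. By Proposition~\ref{broad} and
\eqref{orth},
\[
\int\max_{\tau\in\cT_k}B_\tau^6\le\sum_{\tau\in\cT_k}\|B_\tau\|_6^6
\lesssim n^6r^2\|f\|_2^2 .
\]
Also $\int\max_\gamma|f_\gamma|^6\le\sum_\gamma\|f_\gamma\|_\infty^4\|f_\gamma\|_2^2
\le r^2\|f\|_2^2$. The triangle inequality in $L^6$, applied to these $m+1\le n+1$
terms, finishes the proof.
\end{proof}

\subsection{Removing the gaps}

\begin{prop}\label{general}
Let $0<\delta\le1/32$. Let $I_\theta\subset[-2,2]$ be compact intervals of length
$\delta$ with overlap $O(1)$, and let $f_\theta\in L^2$ have Fourier support in
$\Gamma(I_\theta)$. Then
\[
\Big\|\sum_\theta f_\theta\Big\|_6^6\lesssim(\log\delta^{-1})^{12}
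\Big(\sum_\theta\|f_\theta\|_\infty^2\Big)^2\sum_\theta\|f_\theta\|_2^2 .
\]
\end{prop}

\begin{proof}
Choose $n\ge2$ with $2^{-n-4}<\delta\le2^{-n-3}$. The descendants of generation $n$
of a unit interval have length $\ell_n\in[2^{-n-2},2^{-n}]$, so
$2\delta\le\ell_n\le16\delta$.

For $s\in\R$, let $f^s$ be the sum of those $f_\theta$ for which $I_\theta$ is
contained in a descendant of $[s,s+1]$ of generation $n$. Then $f^s$ is
well-spaced with depth $n$, and each such descendant contains $O(1)$ of the
$I_\theta$. By Proposition~\ref{spaced} and Cauchy--Schwarz,
\[
\|f^s\|_6^6\lesssim n^{12}\Big(\sum_\theta\|f_\theta\|_\infty^2\Big)^2
\sum_\theta\|f_\theta\|_2^2 .
\]
The set of $s$ for which a given $f_\theta$ is included in $f^s$ lies in $[-3,2]$,
and it consists of $2^n$ disjoint intervals of length $\ell_n-\delta$. Its measure
$\kappa=2^n(\ell_n-\delta)\ge1/8$ does not depend on $\theta$. Hence
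\[
\sum_\theta f_\theta=\frac1\kappa\int_{-3}^2f^s\,ds ,
\]
and Minkowski's inequality gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{end}
If $R$ is bounded, there are $O(1)$ boxes, and Theorems \ref{decoupling} and
\ref{Main} follow from the triangle inequality and
$\|f_\theta\|_6^6\le\|f_\theta\|_\infty^4\|f_\theta\|_2^2$. So assume that $R$ is
large. Each box $\theta$ lies in $\Gamma(I_\theta)$ for an interval
$I_\theta\subset[-3/2,3/2]$ of length $\delta=CR^{-1/2}$, and these intervals have
overlap $O(1)$. Apply Proposition~\ref{general}. \qed

\section{Deducing $D_6(R)\lesssim(\log R)^{17/6}$}

We split each $f_\theta$ according to its size, and then restore the Fourier
support by a convolution.

Let $R$ be large, and let $I_\theta$ be as in \S\ref{end}. Write $2I_\theta$ for the
concentric interval of twice the length. Fix a smooth function that equals $1$ on
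$\Gamma([-\frac12,\frac12])$ and is supported in $\Gamma([-1,1])$. Composing it with
the maps \eqref{rescale}, we obtain functions $\widehat{\rho_\theta}$ that equal $1$
on $\Gamma(I_\theta)$, are supported in $\Gamma(2I_\theta)$, and have
$\|\rho_\theta\|_1\lesssim1$.

\begin{proof}[Proof of Theorem \ref{decoupling}]
Let $\mu_\theta=\|f_\theta\|_6$. Discard the $\theta$ with $\mu_\theta=0$, and
normalize so that $\sum_\theta\mu_\theta^2=1$. For $j\in\Z$, put
\[
f_{\theta,j}=f_\theta\,\chi_{\{2^j\mu_\theta<|f_\theta|\le2^{j+1}\mu_\theta\}},\qquad
F_j=\sum_\theta\rho_\theta*f_{\theta,j},\qquad
b_j=2^{4j}\sum_\theta\|f_{\theta,j}\|_2^2 .
\]
Then $f=\sum_jF_j$ pointwise, and
$\sum_jb_j\le\sum_\theta\mu_\theta^{-4}\|f_\theta\|_6^6=1$. We have three bounds:
\[
\|F_j\|_6^6\lesssim(\log R)^{12}b_j,\qquad
\|F_j\|_\infty\lesssim R^{1/4}2^j,\qquad
\|F_j\|_2^2\lesssim2^{-4j}b_j .
\]
The first is Proposition~\ref{general} for the intervals $2I_\theta$. The second
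holds because $\sum_\theta\mu_\theta\lesssim R^{1/4}$, and the third follows from
Plancherel's theorem and bounded overlap.

Let $j_1\le\dots\le j_6$ and $d=j_6-j_1$. Use H\"older's inequality in two ways: with
all six factors in $L^6$, or with the first four in $L^\infty$ and the last two in
$L^2$. Since $j_1+j_2+j_3+j_4-2j_5-2j_6\le-d$, this gives
\[
\int|F_{j_1}\cdots F_{j_6}|\lesssim
\min\big((\log R)^{12},R\,2^{-d}\big)\,(b_{j_1}+\dots+b_{j_6}).
\]
Once $d$ and one of the indices $j_i$ are fixed, there are at most $(d+1)^4$ choices
for the others. Expanding $(\sum_j|F_j|)^6$, we conclude that
\[
\|f\|_6^6\lesssim\sum_{d\ge0}(d+1)^4\min\big((\log R)^{12},R\,2^{-d}\big)
\lesssim(\log R)^{17}. \qedhere
\]
\end{proof}

\section*{Appendix}

In \cite{GMW} both theorems are extended to the graph over $[-1,1]$ of any $C^2$
function $h$ with $h(0)=h'(0)=0$ and $1/2\le h''\le2$. Our proof covers these curves
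too. Extend $h$ to $\R$ with the same bounds on $h''$, and replace $\xi^2$ by
$h(\xi)$ in the definition of $\Gamma(I)$. The equation of the curve was used in
four places.

\begin{enumerate}
\item In \eqref{rescale}, take $b^{-2}(\eta-h(a)-h'(a)(\xi-a))$ as the second
coordinate. This map takes the curve to another one in the same class. As
$|h'|\le2$ on $[0,1]$, the set $\Gamma(\tau)$ in \S\ref{special} lies within
$3\ell_k$ of $(c_\tau,h(c_\tau))$.

\item In Lemma~\ref{high}, take $u=e(-cx-h(c)t)f_\tau$ and
$D=\partial_t-h'(c)\partial_x$. Taylor's theorem gives
$|\eta-h(c)-h'(c)(\xi-c)|\le2\ell^2$ on $\Gamma(\tau)$, and the slopes $h'(c_\tau)$
are $\ell/2$-separated.

\item In Lemma~\ref{omega}(3), write $c_\sigma=s-d$ and $c_\tau=s+d$. The discs are
centered at $(2s,h(s-d)+h(s+d))$. The second coordinate has bounded derivative in
$s$, and its derivative in $d$ is at least $d\ge1/(2n)$. So a point of the disc
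again determines $s$ up to $O(\ell)$ and $d$ up to $O(n\ell)$.

\item In the construction of $\rho_\theta$, one bump function serves for all $h$,
because $\Gamma([-\frac12,\frac12])\subset[-\frac12,\frac12]\times[-2,2]$ and
$[-1,1]\times[-3,3]\subset\Gamma([-1,1])$.
\end{enumerate}

\end{document}
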